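\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmB}{\mathrm{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\title[A short proof of upper tail large deviations in FPP]
{A short proof of the upper tail large deviations for exponential and stretched exponential weights in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

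\begin{abstract}
Consider first-passage percolation on $\Z^d$, $d\geq 2$, with weights whose tail is of order $\exp(-\alpha t^r)$, $0<r\leq 1$. Nakajima proved that the first passage time from $0$ to $nx$ exceeds its typical value by $\xi n$ with probability $\exp(-(2d\alpha\xi^r+o(1))n^r)$. We give a short elementary proof. The existing argument rests on a large deviation estimate for the passage time in a slab. We show that no such estimate is needed: Chebyshev's inequality is enough, provided that it is used in about $n^r/\sqrt{\log n}$ slabs. The proof treats all directions and all $r\in(0,1]$ at once, and it extends to superpolynomial tails with a concave exponent.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}
First-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW65}, studies the distance obtained by giving random lengths to the edges of a lattice. At large scales this distance obeys a law of large numbers, and the present note concerns the probability that it is much larger than that law predicts. A general account of the model can be found in \cite{ADH}.

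Let $d\geq 2$, and let $(\tau_e)$ be independent, identically distributed, non-negative random variables indexed by the nearest neighbor edges of $\Z^d$. Our assumption is that, for some $\alpha>0$ and $r\in(0,1]$,
\begin{equation}\label{cond}
\lim_{t\to\infty}\frac{1}{t^r}\log\P(\tau_e>t)=-\alpha .
\end{equation}
The basic example is the exponential distribution, which gives the Eden growth model.

For a finite nearest neighbor path $\gamma$, put $\rmT(\gamma)=\sum_{e\in\gamma}\tau_e$. The \emph{first passage time} $\rmT(x,y)$ between $x,y\in\R^d$ is the infimum of $\rmT(\gamma)$ over the paths from $\lf x\rf$ to $\lf y\rf$, where integer parts are taken coordinatewise. It satisfies the triangle inequality. As a standard consequence of the subadditive ergodic theorem (see \cite{King73} and \cite[Chapter~2]{ADH}), if $\E\tau_e<\infty$, then each $x\in\R^d$ has a deterministic \emph{time constant} $\mu(x)\in[0,\infty)$ such that
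\begin{equation}\label{lln}
\frac{\rmT(0,nx)}{n}\longrightarrow\mu(x)\quad\text{in $L^1$ as $n\to\infty$.}
\end{equation}
This is the only result on FPP that we use. From it we derive the following theorem of Nakajima \cite[Theorem~1.1]{Nak19}, published in \cite{CN23}.

\begin{thm}\label{thm:main}
Assume \eqref{cond}, and let $x\in\R^d\setminus\{0\}$ and $\xi>0$. Then
\[
\lim_{n\to\infty}\frac{1}{n^r}\log\P\bigl(\rmT(0,nx)>n(\mu(x)+\xi)\bigr)=-2d\alpha\xi^r .
\]
\end{thm}

In \cite{Nak19,CN23} the tail is assumed to lie between two constant multiples of $\exp(-\alpha t^r)$, which implies \eqref{cond}. As in \cite{CN23}, no condition on $\P(\tau_e=0)$ is required.

\subsection{Related work}
The first large deviation bounds in FPP are due to Grimmett and Kesten \cite{GK84} and Kesten \cite{Kes86}. For bounded weights the upper tail has speed $n^d$ \cite{Kes86}, and Basu, Ganguly and Sly \cite{BGS21} obtained a rate function under a regularity assumption. For unbounded weights the speed depends on the tail; see \cite{CGM09}, and \cite{Ahl15} for polynomial tails. Cosco and Nakajima \cite{CN23} also determined the rate for $1<r\leq d$, and \cite{Nak19} also contains a distribution for which no rate function exists. We do not revisit these last two results.

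The proofs of Theorem~\ref{thm:main} in \cite{Nak19} and \cite{CN23}, the only ones we know, follow the same plan. As in \cite[Theorem~5.9]{Kes86}, one takes many disjoint slabs parallel to $x$. If $\rmT(0,nx)$ is too large, then either all the slabs are slow, or it is expensive to connect the endpoints to a fast one. In \cite{Nak19,CN23} the number of slabs used for this theorem is a large constant, so one has to prove that a single slab is slow with probability at most $\exp(-cn^r)$. This estimate, \cite[Lemma~2.1]{Nak19}, extends a lemma of Chow and Zhang \cite[Lemma~3.1]{CZ03} and is the technical core of the argument. Its proof in \cite{Nak19} cuts the slab into blocks, sorts the blocks into independent families, bounds the contribution of the atypical blocks by sums of individual weights, and then applies a large deviation theorem for sums of stretched exponential variables \cite{GRR14}.

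Our proof keeps the slabs and does without this estimate. It differs in two ways.
\begin{itemize}
\item We use only that a slab is slow with probability $O(1/n)$, which is a variance bound. Then $N$ slabs are all slow with probability at most $\exp(-(1+o(1))N\log n)$, while connecting the endpoints to them costs only a factor $\exp(O(N))$. Both errors are negligible when
\[
n^r/\log n\ll N\ll n^r .
\]
\item The connections to all the slabs, at both endpoints, are controlled by one deterministic inequality. The constant $2d\alpha\xi^r$ then comes from a single use of Markov's inequality. This replaces the union bound over entry and exit points, the product over paths and the tail lemma for finite sums in \cite{Nak19}.
\end{itemize}
We also carry out the proof for an arbitrary real direction $x$, whereas the earlier proofs are written out for $x=\eb_1$.

The remaining ingredients are not new. The lower bound is the argument of \cite{Nak19}, and the subadditivity of $t\mapsto t^r$ is combined with Markov's inequality there too. The $2d$ disjoint paths come from \cite{CD81} and \cite[p.~135]{Kes86}. Bounding a passage time by a sum of local ones is classical \cite{GK84,Kes86,CZ03}. A growing number of slabs has been used for lighter tails \cite{Kes86,CN23}, together with an exponential bound in each slab.

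\subsection{Remark on more general tails}\label{sec:general}
The proof uses little about $t^r$ beyond its concavity. Let $\phi:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, and replace \eqref{cond} by
\begin{equation}\label{cond2}
\lim_{t\to\infty}\frac{\log\P(\tau_e>t)}{\phi(t)}=-1,\qquad\lim_{t\to\infty}\frac{\phi(t)}{\log t}=\infty .
\end{equation}
Then, for all $x\in\R^d\setminus\{0\}$ and $\xi>0$,
\begin{equation}\label{general}
\lim_{n\to\infty}\frac{1}{\phi(\xi n)}\log\P\bigl(\rmT(0,nx)>n(\mu(x)+\xi)\bigr)=-2d .
\end{equation}
This covers lognormal weights, for instance. It also contains the extension in \cite[Section~1.3]{Nak19}, where $-\log\P(\tau_e>t)\sim b(t)t^r$ with $0<r<1$ and $b$ slowly varying. The details are in the Appendix, which is not needed for Theorem~\ref{thm:main}.

\subsection{Notation and conventions}
We fix $x\neq0$ and $\xi>0$. After permuting the coordinates, we may assume that $x_1\neq0$.
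\begin{itemize}
\item The standard basis of $\R^d$ is $\eb_1,\dots,\eb_d$, and $\sharp A$ is the cardinality of $A$.
\item We abbreviate $y_n=\lf nx\rf$, $\rmT_n=\rmT(0,y_n)$ and $\mu=\mu(x)$.
\item For $D\subset\Z^d$, the restricted time $\rmT_D(v,w)$ is the infimum of $\rmT(\gamma)$ over the paths from $v$ to $w$ with all vertices in $D$.
\item For $K\in\N$, we consider the slab
\[
\Sl_K=\{v\in\Z^d:\ |v_2-(x_2/x_1)v_1|<K\}
\]
around the line $\R x$. Its translates $\Sl_K+2Kj\eb_2$, $j\in\Z$, are pairwise disjoint.
\item For $L\in\N$, let $\rmB_L$ be the set of edges with both ends in the thin box
\[
\{v\in\Z^d:\ -1\leq v_2\leq L+1,\ |v_i|\leq2\text{ for all }i\neq2\}.
\]
It has at most $d\,5^{d-1}(L+3)$ elements.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $\e\in(0,\xi)$ is fixed and $n$ is sufficiently large.

\subsection{The lower bound}
We make the $2d$ edges at the origin slow. Let $\rmT'_n$ be the first passage time from $0$ to $y_n$ after the weights of these edges are set to zero. A self-avoiding path from $0$ to $y_n\neq0$ contains exactly one of them, so
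\[
\rmT'_n+\min_{e\ni0}\tau_e\leq\rmT_n\leq\rmT'_n+\max_{e\ni0}\tau_e .
\]
The second inequality and \eqref{lln} show that $\P(\rmT'_n>(\mu-\e)n)\to1$. Since $\rmT'_n$ is independent of $(\tau_e)_{e\ni0}$, the first inequality then gives
\begin{equation}\label{lower}
\P(\rmT_n>(\mu+\xi)n)\geq\tfrac12\,\P(\tau_e>(\xi+\e)n)^{2d}.
\end{equation}
By \eqref{cond}, the right-hand side is $\exp(-(2d\alpha(\xi+\e)^r+o(1))n^r)$. As $\e$ can be arbitrarily small,
\[
\liminf_{n\to\infty}\frac1{n^r}\log\P(\rmT_n>(\mu+\xi)n)\geq-2d\alpha\xi^r .
\]

\subsection{The upper bound}
The first lemma is Chebyshev's inequality in a slab. It uses only $\E\tau_e^2<\infty$.

\begin{lem}\label{lem:slab}
There are $K\in\N$ and $C>0$ such that, for all large $n$,
\[
\P\bigl(\rmT_{\Sl_K}(0,y_n)>(\mu+\e)n\bigr)\leq C/n .
\]
\end{lem}

\begin{proof}
By \eqref{lln}, we can fix $m\in\N$ with $\E\rmT_m+d\,\E\tau_e<(\mu+\e/2)m$. Then $\E\rmT(0,w)<(\mu+\e/2)m$ for every $w$ in the finite set $W=y_m+\{0,1\}^d$. Let $\rmT^{(k)}$ be the first passage time over paths with at most $k$ edges. Once $k\geq|w|_1$, the variable $\rmT^{(k)}(0,w)$ is integrable, and it decreases to $\rmT(0,w)$ as $k\to\infty$. So we can fix $k\geq m|x|_1+d$ such that
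\begin{equation}\label{block}
\E\rmT^{(k)}(0,w)<(\mu+\e/2)m\quad\text{for all }w\in W .
\end{equation}
Put $\ell=\lf n/m\rf$ and $Z=X_0+\dots+X_\ell$, where
\[
X_i=\rmT^{(k)}(y_{im},y_{(i+1)m})\quad(0\leq i<\ell),\qquad X_\ell=\rmT^{(k)}(y_{\ell m},y_n).
\]
The two points in each $X_i$ are at $\ell^1$-distance at most $k$. Hence $X_i$ is bounded by the sum of $k$ fixed weights, which gives $\E X_i\leq k\E\tau_e$ and $\E X_i^2\leq k^2\E\tau_e^2$. Since $y_{(i+1)m}-y_{im}\in W$, it follows from \eqref{block} that
\[
\E Z\leq(\mu+\e/2)n+k\E\tau_e .
\]

The paths defining $X_i$ stay in the box $imx+[-k-1,k+1]^d$. All these boxes have their lattice points in $\Sl_K$ if $K>(k+1)(1+|x_2/x_1|)$, and then $\rmT_{\Sl_K}(0,y_n)\leq Z$. Boxes $i$ and $j$ are disjoint when $|i-j|m|x_1|>2k+2$, in which case $\Cov(X_i,X_j)=0$. Thus $\Var Z=O(n)$, and Chebyshev's inequality yields $\P(Z>(\mu+\e)n)=O(1/n)$.
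\end{proof}

The second lemma holds for every configuration of weights. It relies on
\begin{equation}\label{subadd}
(a+b)^r\leq a^r+b^r\qquad(a,b\geq0).
\end{equation}

\begin{lem}\label{lem:paths}
For all $z\in\Z^d$ and all integers $1\leq s\leq L$,
\[
2d\;\rmT(z,z+s\eb_2)^r\leq\sum_{e\in z+\rmB_L}\tau_e^r .
\]
\end{lem}

\begin{proof}
We may take $z=0$. Consider the following $2d$ paths, in which each arrow is a straight segment:
\begin{gather*}
0\to s\eb_2,\\
0\to u\to u+s\eb_2\to s\eb_2\qquad(u=\pm\eb_i,\ i\neq2),\\
0\to-\eb_2\to2\eb_1-\eb_2\to2\eb_1+(s+1)\eb_2\to(s+1)\eb_2\to s\eb_2 .
\end{gather*}
They are edge-disjoint and lie in $\rmB_L$. By \eqref{subadd}, each such path $\gamma$ satisfies $\rmT(0,s\eb_2)^r\leq\rmT(\gamma)^r\leq\sum_{e\in\gamma}\tau_e^r$. Adding these $2d$ inequalities proves the lemma.
\end{proof}

We now combine the two lemmas. Take $K$ and $C$ from Lemma~\ref{lem:slab}, and set
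\[
N=\left\lceil\frac{n^r}{\sqrt{\log n}}\right\rceil,\qquad F=\rmB_{2KN}\cup(y_n+\rmB_{2KN}).
\]
The union is disjoint for large $n$ because $x_1\neq0$, and $\sharp F=O(N)=o(n^r)$.

Let $G$ be the event that $\rmT(v,y_n+v)\leq(\mu+\e)n$ for at least one of the points $v=2Kj\eb_2$, $1\leq j\leq N$. If $G$ fails, then all $N$ restricted times $\rmT_{\Sl_K+v}(v,y_n+v)$ exceed $(\mu+\e)n$. They are independent copies of $\rmT_{\Sl_K}(0,y_n)$, so Lemma~\ref{lem:slab} gives
\[
\P(G^c)\leq(C/n)^N .
\]

Suppose that $G$ occurs, with the point $v$, and that $\rmT_n>(\mu+\xi)n$. The triangle inequality forces $\rmT(0,v)+\rmT(y_n,y_n+v)>(\xi-\e)n$. By Lemma~\ref{lem:paths} and \eqref{subadd},
\[
\sum_{e\in F}\tau_e^r\geq2d\bigl(\rmT(0,v)^r+\rmT(y_n,y_n+v)^r\bigr)\geq2d(\xi-\e)^rn^r .
\]
The sum on the left does not depend on $v$, and its terms are independent. Let $0<\beta<\alpha$, so that $A=\E\exp(\beta\tau_e^r)$ is finite by \eqref{cond}. Markov's inequality, applied to $\exp(\beta\sum_{e\in F}\tau_e^r)$, gives
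\begin{equation}\label{upper}
\P(\rmT_n>(\mu+\xi)n)\leq(C/n)^N+A^{\sharp F}\exp\bigl(-2d\beta(\xi-\e)^rn^r\bigr).
\end{equation}
For large $n$ the first term is at most $\exp(-\frac12n^r\sqrt{\log n})$, and $A^{\sharp F}=\exp(o(n^r))$. Therefore
\[
\limsup_{n\to\infty}\frac1{n^r}\log\P(\rmT_n>(\mu+\xi)n)\leq-2d\beta(\xi-\e)^r .
\]
Letting $\beta\uparrow\alpha$ and $\e\downarrow0$ finishes the proof of Theorem~\ref{thm:main}.\qed

\section{Appendix}

\subsection{Proof of \eqref{general}}
Since $\phi$ is concave and non-negative, $\phi(t)/t$ is non-increasing. Hence $\phi(a+b)\leq\phi(a)+\phi(b)$ and, for $\e\in(0,\xi)$,
\begin{equation}\label{scale}
\phi((\xi+\e)n)\leq\Bigl(1+\frac\e\xi\Bigr)\phi(\xi n),\qquad
\phi((\xi-\e)n)\geq\Bigl(1-\frac\e\xi\Bigr)\phi(\xi n).
\end{equation}
By \eqref{cond2}, we have $\E\tau_e^2<\infty$, so \eqref{lower} and Lemma~\ref{lem:slab} remain valid. The lower bound in \eqref{general} follows from \eqref{lower}, \eqref{cond2} and \eqref{scale}.

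For the upper bound, let $0<\beta<1$. The number $A=\E\exp(\beta\phi(\tau_e))$ is finite, because
\[
e^{\beta\phi(j+1)}\,\P(\tau_e>j)\leq e^{\phi(1)}e^{-(1-\beta+o(1))\phi(j)}
\]
is summable over $j\in\N$. Lemma~\ref{lem:paths} and the derivation of \eqref{upper} used only that $t^r$ is non-negative, non-decreasing and subadditive. We may therefore replace $t^r$ by $\phi(t)$ in both. With $N=\lceil\phi(\xi n)/\sqrt{\log n}\,\rceil$, the result is
\[
\P(\rmT_n>(\mu+\xi)n)\leq(C/n)^N+A^{\sharp F}\exp\bigl(-2d\beta\,\phi((\xi-\e)n)\bigr).
\]
Here $N\log n/\phi(\xi n)\to\infty$ and $\sharp F=o(\phi(\xi n))$. By \eqref{scale}, the upper limit in \eqref{general} is at most $-2d\beta(1-\e/\xi)$. It remains to let $\beta\uparrow1$ and $\e\downarrow0$.\qed

\subsection{Slowly varying factors}
Suppose that $-\log\P(\tau_e>t)\sim b(t)t^r$, where $0<r<1$ and $b$ is measurable and slowly varying. A regularly varying function of negative index is asymptotic to a non-increasing one \cite[Theorem~1.5.3]{BGT87}. So there is a bounded non-increasing function $g>0$ on $[0,\infty)$ with $g(t)\sim b(t)t^{r-1}$. The function $\phi(t)=r\int_0^tg(s)\,ds$ is concave and increasing, and Karamata's theorem \cite[Proposition~1.5.8]{BGT87} gives $\phi(t)\sim b(t)t^r$. Thus \eqref{cond2} holds and $\phi(\xi n)\sim\xi^rb(n)n^r$, so that \eqref{general} reads
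\[
\lim_{n\to\infty}\frac{1}{b(n)n^r}\log\P\bigl(\rmT(0,nx)>n(\mu(x)+\xi)\bigr)=-2d\xi^r .
\]

\end{document}
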